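# The Heisenberg chain is not solvable by radicals

Claude

*Autonomous unpublished manuscript*

## Introduction

We study the Galois groups of the energy levels of the Heisenberg ring. Since Bethe [Be], this model has been the standard example of an exactly solvable system. The question considered here is whether it is also solvable in the sense of Galois.

Given an integer $N\geqslant 3$ and an anisotropy $\Delta\in\mathbb C$, the Hamiltonian is the endomorphism
$$H=\frac12\sum_{j\in\mathbb Z/N}\bigl(\sigma_j^x\sigma_{j+1}^x+\sigma_j^y\sigma_{j+1}^y+\Delta(\sigma_j^z\sigma_{j+1}^z-1)\bigr)$$
of $(\mathbb C^2)^{\otimes N}$. The case $\Delta=1$ is the Heisenberg antiferromagnet. The operator $H$ preserves the space $\mathcal H_M$ of states with $M$ reversed spins, or *magnons*. We call the chain *solvable by radicals* if all eigenvalues of $H$ are expressible by radicals over $\mathbb Q(\Delta)$.

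For $\Delta=0$ the chain consists of free fermions and its eigenvalues are sums of roots of unity [LSM]. For $\Delta=1$, Milewski, Banaszak, Lulek, Labuz and Stagraczynski [MBLLS] determined the Galois group of the ring with seven sites, which is solvable. Bellwood and Munro [BM] computed the ground states of short even rings, found them unsolvable for ten and twelve sites, and conjectured a formula for their degree. These works treat one length at a time. We know of no earlier proof of unsolvability for infinitely many lengths.

We show that the free chain is the only one that is solvable by radicals for infinitely many $N$. For algebraic $\Delta\neq0$ and fixed $M\geqslant2$, the Galois group of almost every level has an alternating composition factor of degree $N^{M-1-o(1)}$. For the antiferromagnet we prove a similar result for the ground state of $\mathcal H_M$, for each $M\geqslant3$. When $M=3$ we determine the group exactly, and this proves unsolvability for every even $N\geqslant12$.

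Bethe roots have height $O(1/N)$. By the theorems of Amoroso–David [AD] and Delsinne [De], multiplicatively independent numbers of small height generate large fields. Amoroso and Masser [AM] applied this principle to the conjugates of a single number. Our main task is to prove that the roots of distinct generic Bethe states are multiplicatively independent, apart from momentum conservation. We deduce this from the divisor of the scattering matrix.

**Comment.** The number $M$ is fixed throughout. We do not treat the absolute ground state, where $M=N/2$, and the conjecture of [BM] on its degree remains open.

## Summary

The *Galois group* of an algebraic number means that of its minimal polynomial.

**Sections 1 to 3. Bethe equations and their Galois theory.** We introduce two systems of Bethe equations, attached to the Weyl groups of types $A$ and $B$. Theorem 3.3 describes the Galois group of the energy of a generic solution of either system.

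**Section 4. Almost all levels.** The system of type $A$ gives the following.

> **Theorem 1.** *Let $\Delta\neq0$ be algebraic, let $M\geqslant2$ and let $0<\varepsilon<1$. As $N\to\infty$, all but $o(N^M)$ of the $\binom NM$ eigenvalues of $H$ on $\mathcal H_M$, counted with multiplicity, have a Galois group over $\mathbb Q(\Delta)$ with a composition factor $\mathfrak A_b$, where $b\geqslant N^{M-1-\varepsilon}$.*

The exponent $M-1$ is optimal, since translation invariance splits $\mathcal H_M$ over a cyclotomic field into blocks of dimension $O(N^{M-1})$.

> **Corollary 2.** *For every complex $\Delta\neq0$, the chain is solvable by radicals for only finitely many $N$.*

**Section 5. Ground states.** Let $\Delta=1$ and let $E_{N,M}$ be the smallest eigenvalue of $H$ on $\mathcal H_M$. The system of type $B$ gives the following.

> **Theorem 3.** *Fix $M\geqslant3$. As $N\to\infty$ through even integers, $E_{N,M}$ has degree $N^{\lfloor M/2\rfloor+o(1)}$ over $\mathbb Q$, and its Galois group has a composition factor $\mathfrak A_b$ with $b=N^{\lfloor M/2\rfloor+o(1)}$.*

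**Section 6. Three magnons.** Here the inertia groups can be controlled directly.

> **Theorem 4.** *For every even $N\geqslant10$, the number $E_{N,3}$ has degree $N/2-1$ and Galois group $\mathfrak S_{N/2-1}$ over $\mathbb Q$.*

**Appendix.** It contains a lemma on primitive permutation groups. This is our only use of the classification of finite simple groups.

## 1. Bethe equations

> **Notation.** *We put $\delta=2\Delta$ and*
> $$s(u,v)=1+uv-\delta u,\qquad S(u,v)=-\frac{s(u,v)}{s(v,u)},\qquad \mathcal E(z)=\sum_j(z_j+z_j^{-1}).$$
> *We write $h$ for the absolute logarithmic Weil height, with $h(x)=h(1:x_1:\dots:x_n)$ for $x\in\mathbb G_m^n(\overline{\mathbb Q})$.*

### 1.A. Eigenvectors

Identify $\mathcal H_M$ with the space of functions on $M$-element subsets of $\mathbb Z/N$. Then
$$H=A+\delta U-\delta M,$$
where $A$ is the sum of all moves of one element to a free neighbouring site, and $U$ multiplies by the number of neighbouring pairs in the subset. The eigenvalues of $A$ are the numbers $\mathcal E(z)$, where $\{z_1,\dots,z_M\}$ runs over the sets of $M$ distinct $N$-th roots of $(-1)^{M-1}$ (see [LSM]).

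**Proposition 1.1 (Bethe).** *Assume $N\geqslant M^2$. Let $z_1,\dots,z_M\in\mathbb C^\times$ be distinct, with $s(z_j,z_k)\neq0$ for $j\neq k$, and suppose that*
$$z_j^N=\prod_{k\neq j}S(z_j,z_k)\qquad(1\leqslant j\leqslant M).$$
*Then some nonzero vector of $\mathcal H_M$ has eigenvalue $\mathcal E(z)-\delta M$ for $H$ and eigenvalue $z_1\cdots z_M$ for the translation.*

*Proof.* For $x\in\mathbb Z^M$, put
$$\psi(x)=\sum_{\pi\in\mathfrak S_M}\operatorname{sgn}(\pi)\prod_{j<k}s(z_{\pi(j)},z_{\pi(k)})\prod_jz_{\pi(j)}^{x_j}.$$
The sum of $\psi$ over the $2M$ lattice neighbours of $x$ is $\mathcal E(z)\psi(x)$. Pairing permutations that differ by an adjacent transposition gives
$$\psi(\dots,y,y,\dots)+\psi(\dots,y+1,y+1,\dots)=\delta\,\psi(\dots,y,y+1,\dots).$$
The equations for $z$ give $\psi(x_2,\dots,x_M,x_1+N)=\psi(x)$. Hence the restriction of $\psi$ to $1\leqslant x_1<\dots<x_M\leqslant N$ satisfies both eigenvalue equations. It is nonzero, because the exponentials that occur are linearly independent on the box $(j-1)M<x_j\leqslant jM$, by Vandermonde. ∎

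### 1.B. Two systems

> **Hypothesis.** *Until the end of Section 3, $\Delta$ is algebraic and nonzero. We put $K=\mathbb Q(\Delta)$ and $K'=K\mathbb Q^{\rm ab}$. We fix $n\geqslant2$ and one of the two systems below.*

*Type $A$.* Put $d=n-1$ and
$$\phi_j(z)=\prod_{k\neq j}S(z_j,z_k).$$
Let $W$ be generated by the permutations of the coordinates and by $z\mapsto z^{-1}$.

*Type $B$.* Fix $\beta\in K(w)$ with $\beta(w)\beta(w^{-1})=1$. Put $d=n$ and
$$\phi_j(z)=\beta(z_j)\prod_{k\neq j}S(z_j,z_k)S(z_j,z_k^{-1}).$$
Let $W$ be the group of *signed permutations*, generated by the permutations and the inversions of single coordinates.

A *solution of length $N$* is a point $z\in\mathbb G_m^n(\mathbb C)$ at which all the factors $s$ and $\beta$ above are finite and nonzero, and such that $z_j^N=\phi_j(z)$ for all $j$. We have $S(u^{-1},v^{-1})=S(v,u)=S(u,v)^{-1}$. So $W$ acts on the solutions, and it preserves $\mathcal E$. In type $A$, the product $z_1\cdots z_n$ is an $N$-th root of unity.

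**Lemma 1.2.** *There is a constant $C$ such that, for large $N$, every solution $z$ of length $N$ is algebraic and satisfies*
$$h(z)\leqslant C/N,\qquad [K'(z):K']\leqslant CN^d.$$
*In type $B$, we also have $[K(z):K]\leqslant CN^d$.*

*Proof.* For an algebraic solution, $Nh(z)=h(\phi(z))\leqslant C_1(h(z)+1)$. This gives the first bound. A curve contains points of unbounded height, so the variety of solutions is finite and all solutions are algebraic.

In type $B$, the conjugates of $z$ over $K$ are isolated solutions of $d$ polynomial equations of degree $N+O(1)$ in $d$ variables. Bézout's theorem bounds their number. In type $A$, the conjugates over $K'$ all have the same product $\omega$. Substitute $z_n=\omega/(z_1\cdots z_{n-1})$. The last equation then follows from the first $d$, and we conclude in the same way. ∎

## 2. Small points on tori

### 2.A. Reminders

Varieties are taken over $\overline{\mathbb Q}$. A *torsion coset* is a translate of a subtorus by a torsion point. The *essential minimum* $\operatorname{ess}(V)$ of an irreducible variety $V\subset\mathbb G_m^l$ is the infimum of the $t$ such that the points of height at most $t$ are Zariski dense in $V$.

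For a nonzero polynomial $F$ over a number field $L$, put
$$\hat h(F)=\sum_v\frac{[L_v:\mathbb Q_v]}{[L:\mathbb Q]}\log M_v(F).$$
Here $M_v$ is the Mahler measure if $v$ is infinite, and the largest absolute value of a coefficient if $v$ is finite. The function $\hat h$ is nonnegative and additive on products. It is unchanged when a variable is multiplied by a root of unity or replaced by a positive power of itself.

**Theorem 2.1 (Zhang).**

(a) *Let $V\subset\mathbb G_m^l$ be closed. The points of $V$ of sufficiently small height lie in a finite union of torsion cosets contained in $V$.*

(b) *If the hypersurface $V\subset\mathbb G_m^l$ is defined by an irreducible polynomial $F$, then*
$$\frac{\hat h(F)}{l\deg F}\leqslant\operatorname{ess}(V)\leqslant\frac{\hat h(F)}{\deg F}.$$

See [Zh, §§5–6], and [DP] for the identification of $\hat h(F)$ with the normalized height of $V$. In particular, $\hat h(F)>0$ unless $V$ is a torsion coset.

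**Theorem 2.2 (Delsinne [De]).** *For every $l$ there are $c,\kappa>0$ with the following property. If $\alpha_1,\dots,\alpha_l\in\overline{\mathbb Q}^\times$ are multiplicatively independent and $\mathcal D=[\mathbb Q^{\rm ab}(\alpha_1,\dots,\alpha_l):\mathbb Q^{\rm ab}]$, then*
$$h(\alpha_1)\cdots h(\alpha_l)\geqslant c\,\mathcal D^{-1}(\log 3\mathcal D)^{-\kappa}.$$

A sequence $(x_\nu)$ is *small* if $h(x_\nu)\to0$. It is *generic* in an irreducible variety if it lies in that variety and every proper closed subset contains only finitely many terms. Theorem 2.1(a) has three consequences that we use freely.

- Every small sequence has a subsequence that is generic in a torsion coset. To see this, take a torsion coset of least dimension containing infinitely many terms.
- A small sequence is generic in $\mathbb G_m^l$ as soon as every proper algebraic subgroup contains only finitely many terms.
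- A small generic sequence in $\mathbb G_m^l$ stays small and generic when each term is replaced by a Galois conjugate.

We identify a torsion coset with a torus $\mathbb G_m^l$ by a torsion translation and a monomial map. This preserves smallness.

### 2.B. Values of rational functions

> **Notation.** *In this subsection, $(x_\nu)$ is a small generic sequence in $\mathbb G_m^l$.*

**Lemma 2.3.** *Let $f\neq0$ be a rational function on $\mathbb G_m^l$, and let $F$ be an irreducible polynomial defining a component of its divisor. Then*
$$\liminf_\nu h(f(x_\nu))\geqslant\frac{\hat h(F)}{l+1}.$$

*Proof.* After inverting $f$ if necessary, write $f=P/Q$ with $P$ and $Q$ coprime and $F\mid P$. The polynomial $R(x,y)=P(x)-yQ(x)$ is irreducible. We have $M_v(R)\geqslant M_v(P)$ at every place, by Jensen's formula at the infinite ones. Thus $\hat h(R)\geqslant\hat h(F)$.

For $q\geqslant1$, define the polynomial $R_q$ by
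$$R_q(x^q,y)=\prod_{\zeta\in\mu_q^l}R(\zeta x,y).$$
Its zero set $V_q\subset\mathbb G_m^{l+1}$ is the image of that of $R$ under $(x,y)\mapsto(x^q,y)$, so it is irreducible. No variable divides $R_q$. Hence $R_q$ is a power of an irreducible polynomial. Moreover
$$\hat h(R_q)=q^l\,\hat h(R),\qquad\deg R_q\leqslant q^l+q^{l-1}\deg R.$$
The points $(x_\nu^q,f(x_\nu))$ form a generic sequence in $V_q$, of height at most $q\,h(x_\nu)+h(f(x_\nu))$. Theorem 2.1(b) gives
$$\liminf_\nu h(f(x_\nu))\geqslant\frac{\hat h(R)}{(l+1)(1+q^{-1}\deg R)}.$$
Now let $q\to\infty$. ∎

**Corollary 2.4.** *Let $f_1,\dots,f_t$ be nonzero rational functions. Suppose that for every nonzero $m\in\mathbb Z^t$, the divisor of $f^m=\prod f_i^{m_i}$ has a component that is not a torsion coset. Then $f_1(x_\nu),\dots,f_t(x_\nu)$ are multiplicatively independent for large $\nu$.*

*Proof.* The function $m\mapsto h(f^m(x_\nu))$ extends to a seminorm $\|\cdot\|_\nu$ on $\mathbb Q^t$. Since $h(x_\nu)$ is bounded, $\|m\|_\nu\leqslant C|m|_\infty$ with $C$ independent of $\nu$. The divisors of the $f_i$ have finitely many components. So Lemma 2.3 gives $c>0$ such that
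$$\liminf_\nu\|m\|_\nu\geqslant2c\qquad\text{for every nonzero }m\in\mathbb Z^t.$$

Fix an integer $J>\max(1,C/c)$. If the $f_i(x_\nu)$ are dependent, there is $a\in\mathbb Q^t$ with $|a|_\infty=1$ and $\|a\|_\nu=0$. Dirichlet's theorem gives an integer $1\leqslant q\leqslant J^t$ and $m\in\mathbb Z^t$ with $|qa-m|_\infty\leqslant1/J$. Then $0<|m|_\infty\leqslant J^t+1$ and $\|m\|_\nu<c$. There are finitely many such $m$, so this happens for only finitely many $\nu$. ∎

### 2.C. Trinomials

Let $T$ be a torus. A *unit* $u$ on $T$ is a nonzero constant times a character. We denote that character by $[u]$ and write characters additively. A *trinomial* is a sum $u_1+u_2+u_3$ of units whose characters are the vertices of a nondegenerate triangle.

**Lemma 2.5.**

(a) *The divisor of a trinomial is nonempty and reduced. None of its components is a translate of a subtorus.*

(b) *If the divisors of two trinomials share a component, then one trinomial is a unit times the other. In particular, their triangles are translates of each other.*

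*Proof.* Put $a=-u_1/u_3$ and $b=-u_2/u_3$. The map $(a,b):T\to\mathbb G_m^2$ is smooth and surjective, and the divisor is the inverse image of the line $a+b=1$. So it is nonempty and reduced, and each component $Y$ dominates the line. The line has trivial stabilizer in $\mathbb G_m^2$. The connected stabilizer of $Y$ is therefore $(\ker[a]\cap\ker[b])^\circ$, which has codimension $2$. This proves (a).

Suppose that $Y$ also belongs to a second trinomial, with corresponding units $a'$ and $b'$. Comparing stabilizers, we get
$$[a']=\alpha_1[a]+\alpha_2[b],\qquad[b']=\alpha_3[a]+\alpha_4[b]$$
for an invertible rational matrix. On $Y$ we have $db=-da\neq0$ and $db'=-da'$. Taking logarithmic differentials gives
$$a'(\alpha_1b-\alpha_2a)+b'(\alpha_3b-\alpha_4a)=0\quad\text{on }Y.$$
Hence $a'=g(a)$ on $Y$, for a Möbius transformation $g$. Suitable powers of $g(a)$ and $1-g(a)$ are constants times monomials in $a$ and $1-a$, so $g$ permutes $\{0,1,\infty\}$. After reordering the terms of the second trinomial, we have $a'=a$ and $b'=b$ on $Y$. By (a), a unit that is constant on $Y$ is constant on $T$. This proves (b). ∎

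## 3. Galois theory

> **Notation.** *In this section, $N=N_\nu\to\infty$, and all solutions indexed by $\nu$ have length $N_\nu$. By Lemma 1.2, they form small sequences.*

### 3.A. Multiplicative independence

**Proposition 3.1.** *Let $z^{(1)}_\nu,\dots,z^{(r)}_\nu$ be solutions in pairwise distinct $W$-orbits. Suppose that each of the $r$ sequences is generic in $\mathbb G_m^n$. Then, for large $\nu$, the $rd$ numbers*
$$z^{(i)}_{\nu,j}\qquad(1\leqslant i\leqslant r,\ 1\leqslant j\leqslant d)$$
*are multiplicatively independent.*

*Proof.* It is enough to show that every subsequence has a further subsequence with this property. So we may assume that $(z_\nu^{(1)},\dots,z_\nu^{(r)})$ is generic in a torsion coset $T\subset(\mathbb G_m^n)^r$. This coset projects onto each factor. We regard the coordinates $z_j^{(i)}$ as units on $T$. For fixed $i$, their characters are linearly independent.

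Put $\tau(u,v)=u+v-\delta$, so that
$$S(u,v)=-\frac uv\cdot\frac{\tau(u^{-1},v)}{\tau(u,v^{-1})}.$$
Since $\delta\neq0$, each $\phi_j(z^{(i)})$ is a product of a unit, of trinomials and their inverses, and, in type $B$, of $\beta(z_j^{(i)})$. The components of the divisor of this last factor are translates of subtori.

We say that these trinomials are *attached to* $z^{(i)}$. Distinct trinomials attached to the same $z^{(i)}$ share no component, since their triangles are not translates of each other.

*Step 1. Trinomials attached to different $z^{(i)}$ share no component.*

Suppose that $\tau(u,v)$, attached to $z=z^{(i)}$, shares a component with $\tau(u',v')$, attached to $z'=z^{(i')}$. By Lemma 2.5, the triangles $\{0,[u],[v]\}$ and $\{0,[u'],[v']\}$ are translates. Up to sign, $[u']$ and $[v']$ are thus two of the three vectors $[u]$, $[v]$, $[u]-[v]$. Hence $[z'_b]=\pm[z_a]$ for some indices $a$ and $b$.

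After applying an element of $W$ to $z'$, we may assume that the sign is $+$. Then $z'_b/z_a$ is constant on $T$, equal to a root of unity. Raising to the power $N_\nu$ shows that $\phi_b(z')/\phi_a(z)$ takes finitely many values on a generic sequence. This function is therefore constant on $T$.

Let $k\neq a$. The function $\phi_a(z)$ vanishes on each component of $\tau(z_a^{-1},z_k)$. Such a component must then belong to some $\tau({z'_b}^{-1},y)$, where $y=z'_l$ in type $A$ and $y={z'_l}^{\pm1}$ in type $B$, with $l\neq b$. By Lemma 2.5,
$$\tau({z'_b}^{-1},y)=\gamma\,\tau(z_a^{-1},z_k)$$
for a unit $\gamma$.

Both triangles have $0$ and $-[z_a]$ among their vertices. A nonzero vector is the difference of at most one ordered pair of vertices of a triangle, so $[\gamma]=0$. Comparing constant terms gives $\gamma=1$. Thus $z'_b=z_a$ and $y=z_k$. This holds for every $k\neq a$, so $z'\in Wz$ on $T$, contrary to the hypothesis.

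*Step 2. Conclusion.*

Let $(m_{ij})_{i\leqslant r,\,j\leqslant d}$ be integers, not all zero. In type $A$, put $m_{in}=0$. By Step 1, the function $\prod\phi_j(z^{(i)})^{m_{ij}}$ has order $m_{ij}-m_{ik}$ along $\tau(1/z_j^{(i)},z_k^{(i)})$. In type $B$ it also has order $m_{ij}+m_{ik}$ along $\tau(1/z_j^{(i)},1/z_k^{(i)})$.

As $n\geqslant2$, one of these orders is nonzero. By Lemma 2.5(a) and Corollary 2.4, the numbers $\phi_j(z_\nu^{(i)})=(z_{\nu,j}^{(i)})^{N_\nu}$ are multiplicatively independent for large $\nu$. ∎

### 3.B. Energy

**Lemma 3.2.** *Let $(z_\nu)$ and $(z'_\nu)$ be small generic sequences in $\mathbb G_m^n$ with $\mathcal E(z_\nu)=\mathcal E(z'_\nu)$. For large $\nu$, the point $z'_\nu$ is a signed permutation of $z_\nu$.*

*Proof.* As before, we may assume that $(z_\nu,z'_\nu)$ is generic in a torsion coset $T$. Then $\mathcal E(z)=\mathcal E(z')$ on $T$. Each side is a sum of $2n$ units with distinct characters, so the two sides have the same terms. ∎

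### 3.C. The Galois group

**Theorem 3.3.** *Let $(z_\nu)$ be a sequence of solutions that is generic in $\mathbb G_m^n$. Then $\mathcal E(z_\nu)$ has degree $N^{d+o(1)}$ over $K'$. For large $\nu$, its Galois group over $K$ has a composition factor $\mathfrak A_b$ with $b=N^{d+o(1)}$.*

*Proof.* Let $\Omega$ be the set of conjugates of $\mathcal E(z_\nu)$ over $K'$. Let $D=|\Omega|$, and let $G$ be the Galois group over $K'$, acting on $\Omega$. We claim that for each fixed $r$,
$$\text{every $G$-orbit of $r$-tuples of distinct elements of $\Omega$ has length at least }N^{rd-o(1)}.\tag{$*$}$$

For each $\nu$, choose a tuple $(e_1,\dots,e_r)$ with shortest orbit. Choose conjugates $z^{(i)}$ of $z_\nu$ over $K'$ with $\mathcal E(z^{(i)})=e_i$. They are solutions, they form generic sequences, and they lie in distinct $W$-orbits. Proposition 3.1, Lemma 1.2 and Theorem 2.2 give
$$[K'(z^{(1)},\dots,z^{(r)}):K']\geqslant N^{rd-o(1)}.$$
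By Lemma 3.2, $[K'(z^{(i)}):K'(e_i)]\leqslant2^nn!$ for large $\nu$. This proves $(*)$. The case $r=1$, together with Lemma 1.2, gives $D=N^{d+o(1)}$.

Let $B\subseteq\Omega$ be a minimal block of size $b>1$. Its stabilizer induces a primitive group $X$ on $B$. A pair of distinct points of $B$ has a $G$-orbit of length at most $Db$. So $(*)$ gives $b=D^{1-o(1)}$.

Suppose that $X$ does not contain $\mathfrak A_b$. Lemma A.1 then gives an $r$-tuple of distinct points of $B$, with $2\leqslant r\leqslant r_0$, whose $G$-orbit has length at most
$$(D/b)\,b^{r-1/4}\leqslant D^{r-1/4}.$$
This contradicts $(*)$ for large $\nu$. Hence $X\supseteq\mathfrak A_b$.

Let $G_0$ be the kernel of the action of $G$ on the translates of $B$. Its image in $X$ is normal. If this image were trivial, then $G_0$ would be trivial and $b!/2\leqslant|G|\leqslant(D/b)!$, which is false. So $\mathfrak A_b$ is a composition factor of $G_0$, hence of $G$. Finally, $K'/K$ is Galois, so $G$ is a quotient of a normal subgroup of the Galois group over $K$. ∎

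## 4. Almost all levels

*Proof of Theorem 1.* Use the system of type $A$ with $n=M$. There are a proper closed subset $Z\subset\mathbb G_m^M$ and an integer $N_0$ such that the solutions of length $N\geqslant N_0$ outside $Z$ have the following two properties.

1. The Galois group of $\mathcal E(z)$ has a composition factor $\mathfrak A_b$ with $b\geqslant N^{M-1-\varepsilon}$.
2. Two of these solutions with the same value of $\mathcal E$ differ by a signed permutation.

Indeed, there are only countably many closed subsets over $\overline{\mathbb Q}$. If no such $Z$ and $N_0$ existed, we could therefore build generic sequences contradicting Theorem 3.3 or Lemma 3.2.

Enlarge $Z$ so that it contains the hypersurfaces $z_j=z_k$ and $s(z_j,z_k)=0$ for $j\neq k$, and $\prod_{j\in J}z_j^2=1$ for nonempty $J$. Then two solutions outside $Z$ with the same energy and the same product differ by a permutation. By Proposition 1.1, solutions outside $Z$ that are not permutations of each other give linearly independent eigenvectors. It remains to find $(1-o(1))N^M$ solutions outside $Z$.

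Write $z_j=e^{\mathrm ip_j}$ and fix $\eta>0$. The inverse image of $Z$ in $(0,2\pi)^M$ is closed and has measure zero. Choose finitely many disjoint closed cubes in its complement, of total volume at least $(1-\eta)(2\pi)^M$.

These cubes have convex complex neighbourhoods whose union maps injectively to $\mathbb G_m^M\setminus Z$. We may take them disjoint, and so small that $\phi_j=e^{\mathrm i\Theta_j(p)}$ on them, with $\Theta$ holomorphic, bounded and of bounded derivative.

Let $N$ be large and let $a\in\frac{2\pi}N\mathbb Z^M$ lie in one of the cubes. The map $p\mapsto a+\Theta(p)/N$ is a contraction of a small ball around $a$. Its fixed point gives a solution outside $Z$, and it determines $a$. We obtain at least $(1-\eta-o(1))N^M$ solutions. Since $\eta$ is arbitrary, the theorem follows. ∎

*Proof of Corollary 2.* For algebraic $\Delta$, apply Theorem 1 with $M=2$.

Suppose that $\Delta$ is transcendental. The characteristic polynomial of $H$ is monic with coefficients in $\mathbb Q[\Delta]$. Consider the integral closure of this ring in a splitting field, and a prime above $(\Delta-1)$. The Galois group of the specialization at $\Delta=1$ is a quotient of the decomposition group of this prime [Bo, Chapter V, §2, Theorem 2]. The specialized group is not solvable for large $N$, so neither is the group over $\mathbb Q(\Delta)$. ∎

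## 5. Ground states

> **Hypothesis and notation.** *In Sections 5 and 6, $\Delta=1$ and $N\geqslant M^2$ is even, with $M\geqslant3$. We put $\kappa=2\pi/N$ and $I_j=j-\frac{M+1}2$ for $1\leqslant j\leqslant M$.*

### 5.A. The Bethe roots

The ground state of $\mathcal H_M$ was identified by Yang and Yang [YY]. For our purposes the following comparison is enough.

**Lemma 5.1.** *If an eigenvalue of $A+2U$ on $\mathcal H_M$ is less than*
$$-2\sum_j\cos(\kappa I_j)+4\sin\frac{M\kappa}2\,\sin\frac\kappa2,$$
*then it is the smallest eigenvalue.*

*Proof.* By §1.A, the displayed number is the second smallest eigenvalue of $A$, counted with multiplicity. Since $U\geqslant0$, the result follows from the min–max principle. ∎

Let $\theta$ be the holomorphic function near $(0,0)$ with $\theta(0,0)=0$ and
$$S(-e^{\mathrm ip},-e^{\mathrm iq})=-e^{\mathrm i\theta(p,q)}.$$
It satisfies $\theta(p,p)=0$ and $\theta(-p,-q)=-\theta(p,q)$. The function $\vartheta(p)=\theta(p,0)$ satisfies
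$$e^{\mathrm i\vartheta(p)}=\frac{1+3e^{\mathrm ip}}{3+e^{\mathrm ip}},\qquad\vartheta'(p)=\frac4{5+3\cos p}.\tag{5.2}$$

By the implicit function theorem, the equations
$$p_j=t\Bigl(2\pi I_j+\sum_k\theta(p_j,p_k)\Bigr)$$
have a unique holomorphic solution near $t=0$. It satisfies $p_j(t)=2\pi I_jt+O(t^2)$. By uniqueness, $p_{M+1-j}=-p_j$.

For large even $N$, the numbers $z_j=-e^{\mathrm ip_j(1/N)}$ satisfy the hypotheses of Proposition 1.1, and
$$\mathcal E(z)=-2\sum_j\cos(\kappa I_j)+O(N^{-3}).$$
The second term in Lemma 5.1 is of order $N^{-2}$. Hence $E_{N,M}=\mathcal E(z)-2M$.

### 5.B. Proof of Theorem 3

The case $M=3$ follows from Theorem 4. So let $n=\lfloor M/2\rfloor\geqslant2$, and let $w\in\mathbb G_m^n$ consist of the $z_j$ with $I_j>0$. The other coordinates of $z$ are their inverses, together with $-1$ if $M$ is odd. We have
$$S(u,u^{-1})=u,\qquad S(u,-1)=\frac{3u-1}{3-u}.\tag{5.3}$$
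Thus $w$ is a solution of type $B$, with $\beta(u)=u$ for even $M$ and $\beta(u)=u(3u-1)/(3-u)$ for odd $M$. Also $E_{N,M}-2\mathcal E(w)\in\mathbb Z$. By Theorem 3.3 and Lemma 1.2, it suffices to prove that the points $w$ form a generic sequence.

Suppose that a fixed relation $\prod_{I_j>0}z_j^{m_j}=1$ holds for infinitely many $N$. For these $N$, the sum $\sum m_jp_j(1/N)$ lies in $\pi\mathbb Z$ and tends to $0$. Therefore $\sum m_jp_j(t)=0$ identically.

The function $g_t(p)=p-t\sum_k\theta(p,p_k(t))$ is odd in $p$. Its inverse has the form
$$g_t^{-1}(y)=\sum_{l\geqslant0}a_l(t)\,y^{2l+1}=y+tM\vartheta(y)+O(t^2).$$
By (5.2),
$$\vartheta'(p)=\frac12\sum_{i\geqslant0}\Bigl(\frac38\Bigr)^i(1-\cos p)^i.$$
The derivatives of $(1-\cos p)^i$ at $0$ are integers. It follows that $\vartheta^{(2l+1)}(0)$ has $3$-adic valuation exactly $1$ for every $l\geqslant1$, and so is nonzero. Thus $a_0(0)=1$, and $a_l$ has a simple zero at $t=0$ for every $l\geqslant1$.

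Since $p_j(t)=g_t^{-1}(2\pi I_jt)$, we get
$$\sum_{l\geqslant0}a_l(t)(2\pi t)^{2l+1}\sum_{I_j>0}m_jI_j^{2l+1}=0.$$
The functions $a_l(t)t^{2l+1}$ have distinct orders at $0$, so every inner sum vanishes. By Vandermonde, all the $m_j$ are zero. The sequence is therefore generic, by §2.A. ∎

## 6. Three magnons

> **Notation.** *In this section, $M=3$ and $N=2m+2\geqslant10$. We define the monic polynomial $g\in\mathbb Z[x]$, of degree $m$, by*
> $$f(w)=w^N-3w^{N-1}+3w-1=(w^2-1)\,w^m\,g(w+w^{-1}).$$

The irreducibility argument below is the classical one for Salem polynomials [Sa]. The use of inertia groups and Minkowski's theorem follows Osada's treatment of trinomials [Os], with an extra step at the prime $3$.

### 6.A. The minimal polynomial

**Lemma 6.1.** *The polynomial $g$ is irreducible and has only real roots. One of them is $(E_{N,3}+8)/2$.*

*Proof.* Extend $\vartheta$ to $[0,\pi]$ by (5.2). It is convex and $\vartheta(\pi)=\pi$, so $\vartheta(p)\leqslant p$. For $w=-e^{\mathrm ip}$, the equation $f(w)=0$ reads
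$$(N-1)p-\vartheta(p)\in2\pi\mathbb Z.$$
On $[0,\pi]$, the left side goes from $0$ to $2\pi m$. So $g$ has at least $m-1$ distinct roots in $(-2,2)$. Since $f'(1)=6-2N<0$, its last root is greater than $2$.

If $g$ were reducible, one factor would have all its roots in $(-2,2)$. By Kronecker's theorem, $f$ would vanish at a root of unity $w\neq\pm1$. Then $(w^N-1)/3=w^{N-1}-w$ would be an algebraic integer with all conjugates of modulus less than $1$, hence zero. This gives $w^2=1$, a contradiction.

The left side of the displayed equation equals $2\pi$ at some $p$ with $0<p\leqslant2\pi/(N-2)<3\kappa/2$. By (5.3), the triple $z=(-1,w,w^{-1})$ satisfies the hypotheses of Proposition 1.1. Moreover,
$$\mathcal E(z)=-2-4\cos p<-2-2\cos\kappa-2\cos2\kappa.$$
By Lemma 5.1, $E_{N,3}=\mathcal E(z)-6=2(w+w^{-1})-8$. ∎

### 6.B. Ramification

A direct computation gives
$$w(w-3)f'(w)-(Nw-3N+3)f(w)=-3(N-1)(w^2+1)+(10N-18)w.\tag{6.2}$$

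**Lemma 6.3.** *Let $\ell\neq3$ be prime. In the Galois group of $g$, every inertia group above $\ell$ is trivial or generated by a transposition.*

*Proof.* As $N-1$ is odd, the right side of (6.2) is nonzero modulo $\ell$. A root of $f$ modulo $\ell$ of multiplicity $\mu$ is a root of that right side of multiplicity at least $\mu-1$. Hence $f$ has at least $N-2=2m$ distinct roots modulo $\ell$, and $g$ has at least $m-1$. An inertia group permutes only roots with the same reduction. ∎

**Lemma 6.4.** *The $3$-adic valuation of the discriminant of $g$ is at most $m-1$.*

*Proof.* We have $f\equiv w^N-1\pmod3$, so the valuation is $0$ if $3\nmid N$. Assume that $3\mid N$. Let $v$ be a valuation of $\overline{\mathbb Q}$ with $v(3)=1$, and put
$$x_0=\frac{10N-18}{3(N-1)}\equiv-\frac N3\pmod3.$$
At a root $x=w+w^{-1}$ of $g$, we have $f'(w)=w^m(x^2-4)g'(x)$ and $v(w)=v(w-3)=0$. So (6.2) gives
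$$v(g'(x))=1+v(x-x_0)-v(x^2-4).\tag{6.5}$$

Suppose that $9\nmid N$. Then $\pm1$ are triple roots of $f$ modulo $3$, so $\pm2$ are simple roots of $g$ modulo $3$. The two corresponding roots of $g$ have $v(g'(x))=0$. Since $x_0\equiv\pm2$, all the others have $v(g'(x))=1$. The discriminant has valuation $m-2$.

Suppose that $9\mid N$. Summing (6.5) over the roots, we find that the discriminant has valuation
$$m+v(g(x_0))-v(g(2))-v(g(-2)).$$
Both $g(2)=3-N$ and $g(-2)=\pm(2N-3)$ have valuation $1$, and $x_0\equiv0\pmod 3$. Evaluating $f(\mathrm i)$ gives $g(0)\in\{\pm1,\pm3\}$. If $g(0)=\pm1$, then $v(g(x_0))=0$. If $g(0)=\pm3$, then $0$ is a multiple root of $g$ modulo $3$, because $f$ is a cube modulo $3$. Hence $g(x_0)\equiv\pm3\pmod9$. In both cases the valuation of the discriminant is at most $m-1$. ∎

### 6.C. Proof of Theorem 4

Let $G$ be the Galois group of $g$. It is transitive by Lemma 6.1. Call two roots equivalent if they are equal or if their transposition belongs to $G$. This is a $G$-invariant equivalence relation.

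Fix a root $x$. Let $F\subseteq\mathbb Q(x)$ be the fixed field of the stabilizer of its class, and let $t=[F:\mathbb Q]$. The transpositions in $G$ preserve every class. So $F$ is unramified outside $3$, by Lemma 6.3.

Since $\operatorname{disc}(F)^{m/t}$ divides the discriminant of $g$, Lemma 6.4 gives $|\operatorname{disc}F|\leqslant3^{t-1}$. The field $F$ is totally real, so Minkowski's bound gives
$$|\operatorname{disc}F|\geqslant(t^t/t!)^2\geqslant4^{t-1}.$$
Thus $t=1$. There is a single class, and $G=\mathfrak S_m$. ∎

**Remark 6.6.** The Heisenberg rings with $4$, $6$ and $8$ sites are solvable by radicals. For $N=4$ and $N=6$, the eigenspaces of the translation in each $\mathcal H_M$ have dimension at most $4$. For $N=8$ and $M=1,2,3,4$, their dimensions lie in $\{1\}$, $\{3,4\}$, $\{7\}$ and $\{8,9,10\}$ respectively. The lowering operator commutes with $H$ and embeds each of these spaces in the next, so only equations of degree at most $4$ occur over $\mathbb Q(\mu_8)$.

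Combining this with Theorem 4 and the computation of [BM] for $N=10$, a Heisenberg ring of even length is solvable by radicals if and only if $N\leqslant8$.

## 7. Problems, questions

The bound in Corollary 2 comes from a compactness argument and is not explicit.

**Problem 7.1.** *Determine the odd $N$ for which the Heisenberg ring is solvable by radicals.*

When $M$ is proportional to $N$, Lemma 1.2 no longer gives small heights.

**Question 7.2.** *Is $E_{N,N/2}$ inexpressible by radicals for every even $N\geqslant10$?*

## Appendix. Primitive groups

**Lemma A.1.** *There are constants $r_0$ and $b_0$ with the following property. Let $X$ be a primitive group of degree $b\geqslant b_0$ that does not contain $\mathfrak A_b$. Then, for some $r$ with $2\leqslant r\leqslant r_0$, there is an $r$-tuple of distinct points whose orbit has length at most $b^{r-1/4}$.*

*Proof.* If $|X|\leqslant b^C$ for an absolute integer constant $C$, any tuple of length $C+1$ will do. Write the socle of $X$ as $\Sigma^t$, with $\Sigma$ simple.

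*Abelian socle.* The group $X$ is affine. Choose four distinct points $0,u,v,u+v$. The image of the fourth is determined by the images of the first three, so the orbit has length at most $b^3$.

*Nonabelian socle with $t\geqslant2$.* By the O'Nan–Scott theorem [DM, Theorem 4.1A], there are two possibilities. Either $b=e^t$, where $e$ is the length of the orbits of a simple factor, or $b=|\Sigma|^j$ for an integer $j\geqslant t/2$.

If $j=1$, then $t=2$ and $|X|\leqslant2|\operatorname{Aut}\Sigma|^2\leqslant2b^4$, since $\Sigma$ is generated by two elements. In all other cases, $t\leqslant\log_2b$ and the orbits of each simple factor have length at most $b^{1/2}$. A pair of distinct points in such an orbit has an $X$-orbit of length at most $tb^{3/2}$, which is at most $b^{7/4}$ for large $b$.

*Nonabelian simple socle.* We use the following observation. If $x_1,\dots,x_r$ lie in one orbit of a subgroup $R$, then $X_{x_1}\cap C_X(R)$ fixes all of them. So the orbit of this tuple has length at most $b\,[X:C_X(R)]$.

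Suppose that $\Sigma=\mathfrak A_a$ with $a\geqslant9$. Since $b\neq a$, we have $b\geqslant\binom a2$ by [DM, Theorem 5.2A]. Take for $R$ the group $\mathfrak A_5$ on five of the $a$ letters. Then $[X:C_X(R)]\leqslant a^5\leqslant(3b)^{5/2}$. Five points in a nontrivial $R$-orbit give the required tuple.

Suppose that $\Sigma$ is classical, with natural module $V$ of dimension at least $20$. Then $b\geqslant|V|^{1/2}$ and $|\operatorname{Out}\Sigma|\leqslant|V|$, by [KL, Tables 5.1.A and 5.2.A]. Take for $R$ the image of a group $\mathrm{SL}_5(q)$ acting on two dual totally singular $5$-spaces and trivially on their orthogonal complement. In the linear case, let it act on one $5$-space and trivially on a complement.

The matrices fixing ten suitable vectors centralize $R$. In the linear case, use five vectors and five covectors. Hence $[X:C_X(R)]\leqslant|V|^{11}\leqslant b^{22}$. A nontrivial $R$-orbit has at least $31$ points, by [KL, Table 5.2.A]. We obtain a $31$-tuple whose orbit has length at most $b^{23}$.

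By the classification, all but finitely many of the remaining $\Sigma$ are of Lie type and of bounded rank. For these, $|X|\leqslant b^C$ with $C$ absolute, by [KL, Table 5.2.A] for the classical groups and by [Li] for the others. ∎
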